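\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bb}{\mathbf b}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}{\mathbf v}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rcd}{\mathrm{RCD}(k,\infty)}
\newcommand{\rcdn}{\mathrm{RCD}(k,N)}
\newcommand{\Pt}{\mathcal P_2(X)}
\newcommand{\DD}{\mathfrak D}
\newcommand{\Test}{\mathrm{TestF}}
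\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}

\title{\Large\bf Monotone vector fields and convex functions on RCD spaces without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a locally square integrable vector field on an $\rcd$ space is $K$-monotone if and only if its distributional symmetric derivative is bounded below by $K$. For gradients in any dimension, and for all fields in finite dimension, this is equivalent to the existence of an everywhere defined flow with Lipschitz constant $e^{-Kt}$. No second derivatives, divergence bounds or regular Lagrangian flows are assumed. The flow is unique in finite dimension, and can fail to be unique in infinite dimension.
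\end{abstract}

\tableofcontents

\section{Introduction}

On a Riemannian manifold, a lower bound on the Hessian of a smooth function can be read from its convexity along geodesics, from the monotonicity of its gradient, or from the rate at which its gradient flow contracts distances. Following work of Ketterer \cite{Ket} and Sturm \cite{St}, Han carried these equivalences over to metric measure spaces.

\begin{theorem}[Han {\cite[Theorem 1.2]{Han}}]\label{th:han}
Let $M=(X,\d,\mm)$ be an $\rcd$ space. Suppose that $u\in W^{2,2}_\loc\cap L^\infty_\loc$ is lower semicontinuous, that its negative part grows at most quadratically, and that $-\nabla u$ has a unique regular Lagrangian flow. Then the following are equivalent: $\Hess u\ge K$ almost everywhere; $u$ is weakly $K$-convex; $\nabla u$ is $K$-monotone; the flow has an $e^{-Kt}$-Lipschitz representative.
\end{theorem}

The last property can also be phrased as a Wasserstein contraction or as a gradient estimate. For a general field with a regular Lagrangian flow, Han showed that monotonicity is equivalent to contraction \cite[Theorem 3.18]{Han}. He asked whether it is also equivalent to a lower bound on the symmetric covariant derivative \cite[Remark 3.19]{Han}, and noted that for Sobolev fields in finite dimension this follows from the second order differentiation formula of Gigli and Tamanini \cite{GT}.

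These hypotheses exclude very simple convex functions. Neither $|x|$ on $\R$ nor $x$ on $[0,1]$ has a regular Lagrangian gradient flow, and the first is not in $W^{2,2}_\loc$. Several later works weaken them in part. Brena and Gigli \cite[Proposition 2.5]{BG} deduce a distributional Hessian bound from geodesic convexity, for continuous $W^{1,2}_\loc$ functions which are bounded below and locally bounded above. They discuss the converse in their Remark 2.4. That converse is proved in \cite{OAI} for bounded Lipschitz functions on finite dimensional spaces, where a variable continuous bound is allowed. Gradient flows of continuous semiconvex functions are constructed in \cite{St} on locally compact spaces, and \cite[Theorem 5.10]{MS2} removes local compactness. These arguments pass through the weighted measures $e^{-nu}\mm$, so they concern gradients only. For other fields, Bru\`e and Semola \cite{BS} obtain Lipschitz regularity of regular Lagrangian flows in finite dimension when the symmetric derivative is bounded. An abstract theory of dissipative evolutions in metric spaces is developed in \cite{CHS}.

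\bigskip

Our first result removes from Theorem \ref{th:han} every hypothesis except the one needed to speak of $\nabla u$. The notions involved are defined in Section \ref{sec:main}. A \emph{$K$-flow} is a semigroup of maps $F_t:X\to X$ with continuous orbits and $\d(F_tx,F_ty)\le e^{-Kt}\d(x,y)$ for all $x,y$.

\begin{theorem}\label{th:fun}
Let $M$ be an $\rcd$ space, $u\in W^{1,2}_\loc(M)$ and $K\in\R$. The following are equivalent.
\begin{itemize}
\item[1)] $\Hess u\ge K$ in the sense of distributions.
\item[2)] $u$ is weakly $K$-convex.
\item[3)] $\nabla u$ is $K$-monotone.
\item[4)] $-\nabla u$ generates a $K$-flow.
\item[5)] $u$ has a lower semicontinuous representative $X\to(-\infty,\infty]$ which admits an $\mathrm{EVI}_K$ gradient flow from every point.
\item[6)] $u$ has a lower semicontinuous representative which is $K$-convex along every geodesic.
\end{itemize}
\end{theorem}

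The heart of the paper is the corresponding result for vector fields. It answers Han's question, and does so without Sobolev regularity.

\begin{theorem}\label{th:vec}
Let $M$ be an $\rcd$ space, $\bb\in L^2_\loc(TM)$ and $K\in\R$. Consider the statements:
\begin{itemize}
\item[1)] $\nabla^s\bb\ge K$ in the sense of distributions;
\item[2)] $\bb$ is $K$-monotone;
\item[3)] $-\bb$ generates a $K$-flow.
\end{itemize}
Then $1)\Leftrightarrow2)\Leftarrow3)$. If $M$ is $\rcdn$ for some $N<\infty$, all three are equivalent and the flow is unique. In any dimension, a $K$-flow generated by $-\bb$ agrees $\mm$-a.e.\ with every regular Lagrangian flow of $-\bb$.
\end{theorem}

Uniqueness fails for $N=\infty$, even for gradients (Section \ref{sec:app}). One case is not settled here: we do not know whether $2)\Rightarrow3)$ holds for a non-gradient field on an infinite dimensional space when no regular Lagrangian flow exists.

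\bigskip

The main points of the proofs are the following.
\begin{itemize}
\item[a)] To prove $1)\Rightarrow2)$ we perturb a solution of the Hamilton--Jacobi equation by the resolvent of $\varepsilon\Delta-\bb\cdot\nabla$, in the spirit of \cite{BGL,Ku}. The maximum principle is false for general $L^2$ drifts. We truncate the drift in a way compatible with Bochner's inequality, and show that the maximum principle holds up to an error $o(\tau)$, where $\tau$ is the resolvent parameter.
\item[b)] To prove $2)\Rightarrow1)$ we differentiate along minimizers of the Hopf--Lax formula. This uses ideas of Gigli \cite{G2} and Mondino--Semola \cite{MoS}.
\item[c)] In finite dimension we obtain implicit Euler steps from the Hahn--Banach theorem. We pass to the limit by the methods of Crandall--Liggett, Kobayashi and B\'enilan \cite{CL,Ko,Be}.
\end{itemize}

Section 2 collects the tools we need. Section 3 contains the definitions and the proofs. Section 4 gives a consequence for geodesic convexity and the example of non-uniqueness.

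\section{Preliminaries}

\subsection{Metric measure spaces and optimal transport}

Throughout, $M=(X,\d,\mm)$ is an $\rcd$ space. Thus $(X,\d)$ is a complete separable length space, and $\mm$ has full support and is finite on bounded sets. Local compactness is not assumed. The subscript $\loc$ always refers to bounded sets. We fix $o\in X$ and write
\[
c(x,y)=c_y(x)=\tfrac12\d^2(x,y),\qquad Q_sg(y)=\inf_x\big(g(x)+c(x,y)/s\big),\qquad Q_0g=g.
\]
Integrals and norms refer to $\mm$ unless another measure is shown.

A probability measure is \emph{regular} if it has bounded density and bounded support. \emph{Potentials} for regular $\mu_0,\mu_1$ are functions $\varphi,\psi\in\Lip_\loc$ such that $\varphi(x)+\psi(y)\le c(x,y)$ on $\supp\mu_0\times\supp\mu_1$ and $\int\varphi\,\d\mu_0+\int\psi\,\d\mu_1=\frac12W_2^2(\mu_0,\mu_1)$. The first two facts below are from \cite{AGS1,R,RS,GH}; see also \cite[Section 2.3 and Proposition 3.10]{Han}.
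\begin{itemize}
\item[(T1)] The optimal plan is unique and is induced by a map. Almost everywhere for this plan, $|\nabla\varphi|(x)=|\nabla\psi|(y)=\d(x,y)$. The fields $\nabla\varphi$ and $\nabla\psi$ do not depend on the choice of potentials, $\mu_0$-a.e.\ and $\mu_1$-a.e.\ respectively. The geodesic $(\mu_s)$ is unique and is represented by a measure on geodesics of $X$. Its densities are bounded in terms of $k$, the end densities and the diameter of $\supp\mu_0\cup\supp\mu_1$.
\item[(T2)] For $v\in W^{1,2}_\loc$ the function $s\mapsto\int v\,\d\mu_s$ is $C^1$. Its derivative is $-\int\la\nabla v,\nabla\varphi\ra\d\mu_0$ at $0$ and $\int\la\nabla v,\nabla\psi\ra\d\mu_1$ at $1$. If $(\varphi,\psi)=(-g,Q_1g)$ with $g$ bounded and Lipschitz, the derivative at $s$ is $\int\la\nabla v,\nabla Q_sg\ra\d\mu_s$.
\item[(T3)] There are potentials $(-g,Q_1g)$ with $g\ge0$ Lipschitz and boundedly supported.
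\end{itemize}
For (T3), add a large constant to $\psi$ and let $g$ be the positive part of $\sup_{y\in\supp\mu_1}(\psi(y)-c_y)$. Then $0\le Q_sg\le g$, the function $Q_sg(x)$ is Lipschitz in $(s,x)$, and $\partial_sQ_sg+\frac12|\nabla Q_sg|^2\le0$ a.e.\ \cite{AGS1}.

A continuous curve $(x_t)_{t\ge0}$ is an \emph{$\mathrm{EVI}_K$ gradient flow} of a lower semicontinuous function $E$ if, whenever $s<t$ and $E(z)<\infty$,
\begin{equation}\label{eq:evi}
c(x_t,z)-c(x_s,z)\le\int_s^t\big(E(z)-E(x_r)-Kc(x_r,z)\big)\,\d r .
\end{equation}
If such curves start from a dense set of points, then they start from every point and form a $K$-flow, and $E$ is $K$-convex along every geodesic \cite{DS,MS1}.

\subsection{Sobolev calculus and heat flow}

We use the calculus of \cite{G1} and the results of \cite{AGS2,AGMR,Sa}. We often use that
\begin{equation}\label{eq:weak}
f_j\to f\text{ pointwise, with }f_j\text{ locally equi-Lipschitz}\ \Longrightarrow\ \nabla f_j\rightharpoonup\nabla f\text{ in }L^2_\loc(TM).
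\end{equation}
The heat flow $P_r$ is the $\mathrm{EVI}_k$ gradient flow of the entropy in $(\Pt,W_2)$. On $W_2$-bounded sets the entropy is bounded below and has tight sublevels. We have $|\nabla P_rf|\le e^{-kr}P_r|\nabla f|$ and $\Lip(P_rf)\le C(1+r^{-1/2})\|f\|_\infty$.

Let $\mathcal D$ be the set of bounded Lipschitz $f\in W^{1,2}$ with $\Delta f\in L^2$. Let $\Test$ consist of those $f\in\mathcal D$ with $\Delta f\in W^{1,2}\cap L^\infty$. For $f\in\mathcal D$, the function $w_f:=\frac12|\nabla f|^2$ lies in $W^{1,2}$ and
\begin{equation}\label{eq:hess}
\|\nabla w_f\|_2^2\le\Lip(f)^2\big(\|\Delta f\|_2^2+k^-\|\nabla f\|_2^2\big).
\end{equation}
For $0\le h\in W^{1,2}\cap L^\infty$ we have $\dv(h\nabla f)=\la\nabla h,\nabla f\ra+h\Delta f\in L^2$, and Bochner's inequality reads
\begin{equation}\label{eq:boch}
\int\Delta f\,\dv(h\nabla f)\ge\int\la\nabla h,\nabla w_f\ra+2k\int hw_f .
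\end{equation}

A \emph{regular Lagrangian flow} of a field $\bv$ is a measurable family of maps $Z_t$ with $Z_0=\mathrm{id}$ and continuous trajectories, such that $(Z_t)_\sharp\mm\le C\mm$ on bounded time intervals and $f\circ Z_t-f=\int_0^t\la\bv,\nabla f\ra\circ Z_r\,\d r$ a.e.\ for $f\in W^{1,2}$. Test vector fields, that is finite sums $\sum g_i\nabla f_i$ with $f_i,g_i\in\Test$, are dense in $L^2(TM)$ and have such flows \cite{AT}.

\subsection{A minimization problem}

The next lemma combines arguments from \cite{G2} and \cite{HLZ}.

\begin{lemma}\label{le:min}
Let $\mu_1,\dots,\mu_n$ be regular and let $\lambda_i>0$ with $\sum\lambda_i=1$. Let $f\in\Lip_\loc$ be bounded below, with $f\le C(1+c_o)$ and $P_rf\le f+Cr(1+c_o)$ for $r\le1$. Then
\[
\mathcal F(\nu)=\int f\,\d\nu+\frac12\sum\lambda_iW_2^2(\nu,\mu_i)
\]
has a minimizer in $\Pt$. Every minimizer $\nu$ is regular and satisfies
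\begin{equation}\label{eq:ent}
\Ent(\nu)\le\sum\lambda_i\Big(\Ent(\mu_i)-\frac k2W_2^2(\nu,\mu_i)\Big)+\limsup_{r\downarrow0}\int\frac{P_rf-f}{r}\,\d\nu .
\end{equation}
If $n=1$, the optimal plan from $\nu$ to $\mu_1$ is concentrated on the pairs $(x,y)$ such that $x$ minimizes $f+c_y$. In particular $(-f,Q_1f)$ are potentials for $(\nu,\mu_1)$.
\end{lemma}

\begin{proof}
The EVI for the heat flow gives
\[
\mathcal F(P_r\nu)-\mathcal F(\nu)\le\int(P_rf-f)\,\d\nu+\int_0^r\sum\lambda_i\Big(\Ent\mu_i-\Ent P_s\nu-\frac k2W_2^2(P_s\nu,\mu_i)\Big)\d s .
\]
The entropy decreases along the heat flow. So on $W_2$-bounded sets the right side is at most $r(C-\Ent P_r\nu)$. Take a minimizing sequence $\nu_j$ and put $r_j=\mathcal F(\nu_j)-\inf\mathcal F+1/j$. Then $P_{r_j}\nu_j$ is a minimizing sequence with bounded entropy. It is therefore tight, and any weak limit is a minimizer. For a minimizer, dividing the displayed inequality by $r$ gives \eqref{eq:ent}.

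Let $\nu$ be a minimizer and $\nu(A)>0$. Let $\nu^A$ be the normalized restriction of $\nu$ to $A$, and let $\mu_i^A\le\mu_i/\nu(A)$ be its images under optimal plans. Since $W_2^2$ is convex under mixtures, $\nu^A$ minimizes the functional built from the $\mu_i^A$. Comparison with $\delta_o$ shows that $A$ cannot be the complement of a large ball, so $\supp\nu$ is bounded. Now \eqref{eq:ent} for $\nu^A$ gives $-\log\mm(A)\le\Ent(\nu^A)\le C-\log\nu(A)$, that is, $\nu\le e^C\mm$.

The last assertion holds because $\inf\mathcal F=\int Q_1f\,\d\mu_1$ when $n=1$.
\end{proof}

\section{Main results}\label{sec:main}

In this section $\bb\in L^2_\loc(TM)$ and $K\in\R$.

\subsection{Flows generated by a vector field}

\begin{definition}
A $K$-flow $(F_t)$ is \emph{generated by $-\bb$} if, for all $f\in\Lip_\loc$ and all regular $\mu$,
\begin{equation}\label{eq:gen}
\frac{\d}{\d t}\Big|_{t=0^+}\int f\circ F_t\,\d\mu=-\int\la\bb,\nabla f\ra\,\d\mu .
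\end{equation}
Adapting \cite{Be}, we call a continuous curve $(x_t)_{t\ge0}$ an \emph{integral solution} if, for all regular $\nu$, in the sense of distributions in $t$,
\begin{equation}\label{eq:int}
\frac{\d}{\d t}\int c_{x_t}\,\d\nu+2K\int c_{x_t}\,\d\nu\le\int\la\bb,\nabla c_{x_t}\ra\,\d\nu .
\end{equation}
\end{definition}

By \eqref{eq:weak}, the right side of \eqref{eq:int} is continuous in $t$.

\begin{lemma}\label{le:gen}
A $K$-flow is generated by $-\bb$ if and only if its orbits are integral solutions. In that case $F_t=Z_t$ $\mm$-a.e.\ for every regular Lagrangian flow $(Z_t)$ of $-\bb$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:gen}. Applying it to $f\circ F_r$ and using \eqref{eq:weak}, we get
\[
\int(f\circ F_h-f)\,\d\nu=-\int_0^h\!\!\int\la\bb,\nabla(f\circ F_r)\ra\,\d\nu\,\d r .
\]
For an orbit $x_t$, take $f=c_{x_{t+h}}$. Since $f\circ F_h\le e^{-2Kh}c_{x_t}$, another use of \eqref{eq:weak} gives \eqref{eq:int} for the upper right derivative at every $t$. This suffices.

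Conversely, let $x_t$ be an integral solution, and let $Z$ be a regular Lagrangian flow of $-\bv$ for some $\bv\in L^2_\loc(TM)$. Fix a bounded time interval and a regular $\nu$ whose $Z$-trajectories stay in a bounded set. The measures $\nu_s=(Z_s)_\sharp\nu$ are regular, with weakly$^*$ continuous densities. The function $e(t,s)=\int c_{x_t}\d\nu_s$ satisfies, in distributions,
\[
(\partial_t+\partial_s)e+2Ke\le\int|\bb-\bv|\,\d(x_t,\cdot)\,\d\nu_s .
\]
Both $e$ and the right side are continuous, so the inequality holds along the diagonal. As $\nu$ is arbitrary, it holds along almost every trajectory. Gronwall's lemma gives, for a.e.\ $z$,
\[
\d(x_t,Z_tz)\le e^{-Kt}\d(x_0,z)+\int_0^te^{-K(t-r)}|\bb-\bv|(Z_rz)\,\d r .
\]
Suppose that the orbits of a $K$-flow are integral solutions. Use this bound for $x_0$ in a countable dense set and let $x_0\to z$. Then $\d(F_tz,Z_tz)$ is at most the last integral. The choice $\bv=\bb$ proves the last assertion. If $\bv$ is a test vector field, we get
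\[
\limsup_{t\downarrow0}\Big|\int\frac{f\circ F_t-f}{t}\,\d\mu+\int\la\bv,\nabla f\ra\,\d\mu\Big|\le C_f\int|\bb-\bv|\,\d\mu ,
\]
where $C_f$ is the Lipschitz constant of $f$ on the $1$-neighbourhood of $\supp\mu$. Letting $\bv\to\bb$ in $L^2(\mu)$ proves \eqref{eq:gen}.
\end{proof}

\subsection{$K$-convexity and $K$-monotonicity}

\begin{definition}[\cite{Han}]
The field $\bb$ is \emph{$K$-monotone} if, for all regular $\mu_0,\mu_1$ with potentials $(\varphi,\psi)$,
\begin{equation}\label{eq:mon}
\int\la\bb,\nabla\varphi\ra\,\d\mu_0+\int\la\bb,\nabla\psi\ra\,\d\mu_1\ge KW_2^2(\mu_0,\mu_1).
\end{equation}
A function $u\in L^1_\loc$ is \emph{weakly $K$-convex} if $U(\mu)=\int u\,\d\mu$ is $K$-convex along every geodesic with regular endpoints.
\end{definition}

\begin{definition}
We say that $\nabla^s\bb\ge K$ \emph{in the sense of distributions} if
\begin{equation}\label{eq:dist}
\DD_\bb(f,h):=-\int\la\bb,\nabla f\ra\dv(h\nabla f)-\int h\la\bb,\nabla w_f\ra\ \ge\ K\int h|\nabla f|^2
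\end{equation}
for all $f\in\Test$ and all Lipschitz $h\ge0$ with bounded support. When $\bb=\nabla u$ we write $\Hess u\ge K$.
\end{definition}

If $\bb\in W^{1,2}_{C,\loc}(TM)$, then $\DD_\bb(f,h)=\int h\,\nabla\bb:(\nabla f\otimes\nabla f)$. In that case \eqref{eq:dist} is the infinitesimal $K$-monotonicity of \cite{Han}.

\begin{proposition}\label{pr:A}
If $\nabla^s\bb\ge K$ in the sense of distributions, then $\bb$ is $K$-monotone.
\end{proposition}

\begin{proof}
\underline{Step 1: reductions.}
Mollify $f\in\mathcal D$ by the heat flow. The resulting test functions $f_j$ are equi-Lipschitz, $\nabla f_j$ and $\Delta f_j$ converge in $L^2$, and $w_{f_j}\rightharpoonup w_f$ in $W^{1,2}$ by \eqref{eq:hess}. Approximating $h$ as well, we extend \eqref{eq:dist} to $f\in\mathcal D$ and to boundedly supported $0\le h\in W^{1,2}\cap L^\infty$.

It suffices to prove \eqref{eq:mon} when the densities $\rho_0,\rho_1$ are Lipschitz. Indeed, general regular densities are $L^2$ limits of uniformly bounded Lipschitz densities supported in a fixed ball. The potentials can be chosen equi-Lipschitz on that ball, and a subsequence converges pointwise to potentials of the limit. We then apply \eqref{eq:weak} and (T1).

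Take $g$ as in (T3) and put $g_s=Q_sg$. Let $L>0$ be a Lipschitz constant for $g_s(x)$ in each variable. Let $\theta:X\to[0,1]$ be Lipschitz, boundedly supported, and equal to $1$ on the supports of $g,\mu_0,\mu_1$. Put
\[
\ba=\theta\bb\in L^2(TM),\qquad\kappa=K\theta-|\bb||\nabla\theta|\in L^1 .
\]
For $f\in\mathcal D$ and $0\le h\in W^{1,2}\cap L^\infty$,
\begin{equation}\label{eq:cut}
\DD_\ba(f,h)=\DD_\bb(f,\theta h)+\int h\la\bb,\nabla f\ra\la\nabla\theta,\nabla f\ra\ge2\int\kappa hw_f .
\end{equation}

\underline{Step 2: a truncated equation.}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,L^2/2]$ and $\chi=0$ on $[2L^2,\infty)$. Let $\Lambda$ be the Lipschitz constant of $V\mapsto\chi(|V|^2/2)V$ on a Hilbert space. Put
\[
\ba_n=1_{\{|\ba|\le n\}}\ba,\qquad H(f)=\chi(w_f)\la\ba_n,\nabla f\ra .
\]
Fix $\varepsilon>0$ and let $\tau>0$ be small. Constants written $C_\tau$ do not depend on $n$ or $s$. For $s\in[0,1]$ we solve
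\begin{equation}\label{eq:pde}
f_s-\tau\varepsilon\Delta f_s+\tau H(f_s)=g_s .
\end{equation}

Let $\sigma\ge\tau\Lambda^2n^2/\varepsilon$. The operator $f\mapsto(1+\sigma)f-\tau\varepsilon\Delta f+\tau H(f)$ from $W^{1,2}$ to its dual is Lipschitz and strongly monotone, hence invertible. If two right-hand sides differ by at most $\ell$, the solutions $f,\tilde f$ differ by at most $\ell/(1+\sigma)$; to see this, test with $(f-\tilde f-\ell/(1+\sigma))^+$.

Let $f^0=0$, and let $f^{j+1}$ be the solution with right-hand side $g_s+\sigma f^j$. Then $\|f^{j+1}-f^j\|_\infty$ decays geometrically. Moreover
\begin{equation}\label{eq:en}
\Big|\int\big(H(f)-H(\tilde f)\big)(f-\tilde f)\Big|\le\Lambda\|\ba\|_2\|f-\tilde f\|_\infty\|\nabla(f-\tilde f)\|_2 .
\end{equation}
So $e_j=f^{j+1}-f^j$ satisfies $(2+\sigma)\|e_j\|_2^2+\tau\varepsilon\|\nabla e_j\|_2^2\le\sigma\|e_{j-1}\|_2^2+C_\tau\|e_j\|_\infty^2$, and it decays geometrically in $W^{1,2}$. The limit $f_s$ is a bounded solution of \eqref{eq:pde}. By induction on $j$ and then by \eqref{eq:en},
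\begin{equation}\label{eq:lips}
\|f_s-f_{s'}\|_\infty\le L|s-s'|,\qquad\|f_s-f_{s'}\|_{W^{1,2}}\le C_\tau|s-s'| .
\end{equation}

Write $f=f_s$, $w=w_f$ and $R=(I-\tau\varepsilon\Delta)^{-1}$. Then $f=R(g_s-\tau H(f))$ and $|H(f)|\le2L|\ba_n|$. Since $R$ maps bounded functions to Lipschitz functions, $f\in\mathcal D$. Also
\begin{equation}\label{eq:conv}
\|\Delta f\|_2\le C_\tau,\qquad\|\nabla(f-g_s)\|_2\le\|\nabla(Rg_s-g_s)\|_2+2L\|\ba\|_2\sqrt{\tau/\varepsilon}.
\end{equation}
For $0\le h\in W^{1,2}\cap L^\infty$, multiply \eqref{eq:pde} by $-\dv(h\nabla f)$ and use \eqref{eq:boch}:
\begin{equation}\label{eq:test}
\int h\la\nabla f,\nabla f-\nabla g_s\ra+\tau\varepsilon\int\big(\la\nabla h,\nabla w\ra+2khw\big)\le\tau\int H(f)\dv(h\nabla f).
\end{equation}
For $h=(w-2L^2)^+$ the right side vanishes. Hence $\int h\big((1+\tau\varepsilon k)|\nabla f|^2-L|\nabla f|\big)\le0$, which forces $h=0$ when $\tau$ is small. Thus $|\nabla f|\le2L$, and \eqref{eq:hess} gives $\|\nabla w\|_2\le C_\tau$.

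\underline{Step 3: a differential inequality.}
By \eqref{eq:lips}, the curve $s\mapsto f_s\in W^{1,2}$ has a derivative $\dot f$ at a.e.\ $s$, with $|\dot f|\le L$ and $\|\nabla\dot f\|_2\le C_\tau$. Put
\[
B=\chi(w)\ba_n+\chi'(w)\la\ba_n,\nabla f\ra\nabla f,\qquad\text{so that }|B|\le\Lambda|\ba| ,
\]
and $\mathcal E(z,h)=\int\big(hz+\tau\varepsilon\la\nabla h,\nabla z\ra+\tau h\la B,\nabla z\ra\big)$. Differentiating \eqref{eq:pde} in $s$ gives, for $h\ge0$,
\begin{equation}\label{eq:lin}
\mathcal E(\dot f,h)=\int h\,\partial_sg_s\le-\int hw_{g_s}.
\end{equation}
The same drift $B$ appears in \eqref{eq:test}, because the Leibniz rule gives
\[
-\int H(f)\dv(h\nabla f)=\DD_{\ba_n}(f,\chi(w)h)+\int h\la B,\nabla w\ra .
\]
By \eqref{eq:cut} and the bounds of Step 2,
\[
\DD_{\ba_n}(f,\chi(w)h)\ge2\int\kappa\chi(w)hw-C_\tau\|\ba-\ba_n\|_2\big(\|h\|_\infty+\|\nabla h\|_2\big).
\]
Let $\alpha=1+2\tau(K+\varepsilon k)\in[\frac12,2]$. Insert these two formulas in \eqref{eq:test} and use $\la\nabla f,\nabla g_s\ra\le\alpha w+w_{g_s}/\alpha$. Then multiply by $\alpha$ and add \eqref{eq:lin}. For
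\[
z=\dot f+\alpha w,\qquad S=(K-\chi(w)\kappa)w,
\]
we obtain
\begin{equation}\label{eq:sub}
\mathcal E(z,h)\le2\alpha\tau\int hS+C_\tau\|\ba-\ba_n\|_2\big(\|h\|_\infty+\|\nabla h\|_2\big).
\end{equation}
Here $|z|\le Z:=L+4L^2$ and $\|\nabla z\|_2\le C_\tau$. As $\tau\to0$, \eqref{eq:conv} shows that $S\to(K-\kappa)w_{g_s}=0$ in $L^1$, for each $s$ and for any choice of $n=n(\tau)$. The norms $\|S\|_1$ are uniformly bounded, so $\int_0^1\|S\|_1\,\d s\to0$.

\underline{Step 4: a substitute for the maximum principle.}
Let $\delta=\tau^{3/2}$. Define $\eta(r)=0$ for $r\le0$ and
\[
\eta(r)=\Big(2-\frac rZ+\frac\delta r\Big)^{-1}\qquad\text{for }0<r\le Z .
\]
Then $\eta$ is Lipschitz, $0\le\eta\le1$, and $r\le\delta+3r\eta(r)$. For $r>0$ we have $\eta'/\eta^2=1/Z+\delta/r^2\ge2\sqrt{\delta/Z}/r$. Since $1/(r\eta)\le2/r+\delta/r^2$, it follows that
\begin{equation}\label{eq:eta}
\frac{\eta^2}{\eta'}\le\min\Big\{Z,\ \big(1+\sqrt{Z/\delta}\,\big)\,r\eta\Big\}.
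\end{equation}
Take $h=\eta(z)$ in \eqref{eq:sub}. As $\|\nabla h\|_2\le C_\tau$, we can choose $n=n(\tau)\ge1/\tau$ so that the last term of \eqref{eq:sub} is at most $\tau^2$ for a.e.\ $s$. Young's inequality gives
\[
\int z\eta(z)\le\frac{\tau\Lambda^2}{4\varepsilon}\int_{\{z>0\}}|\ba|^2\frac{\eta(z)^2}{\eta'(z)}+4\tau\|S\|_1+\tau^2 .
\]
On $\{|\ba|^2\le\tau^{-1/8}\}$ use the second bound in \eqref{eq:eta}. This contributes $O(\tau^{1/8})\int z\eta(z)$, which is absorbed by the left side. Elsewhere use the first bound. For small $\tau$ we get
\[
\int z\eta(z)\le\frac{\tau\Lambda^2Z}{2\varepsilon}\int_{\{|\ba|^2>\tau^{-1/8}\}}|\ba|^2+8\tau\|S\|_1+2\tau^2 .
\]
The geodesic $(\mu_s)$ has bounded densities and $z\le\delta+3z\eta(z)$. Therefore
\begin{equation}\label{eq:small}
\int_0^1\!\!\int z\,\d\mu_s\,\d s\le o(\tau).
\end{equation}

\underline{Step 5: conclusion.}
Let $W=W_2(\mu_0,\mu_1)$. By \eqref{eq:lips}, (T2) and \eqref{eq:small},
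\[
\int f_1\,\d\mu_1-\int f_0\,\d\mu_0\le\int_0^1\Big(\int\dot f\,\d\mu_s+W\|\nabla f_s\|_{L^2(\mu_s)}\Big)\d s\le\frac{W^2}{2\alpha}+o(\tau).
\]
On the other hand, testing \eqref{eq:pde} with $\rho_i$ and using \eqref{eq:conv},
\[
\int f_i\,\d\mu_i=\int g_i\,\d\mu_i-\tau\varepsilon\int\la\nabla g_i,\nabla\rho_i\ra-\tau\int\la\bb,\nabla g_i\ra\,\d\mu_i+o(\tau),\qquad i=0,1 .
\]
Recall that $\int g_1\d\mu_1-\int g_0\d\mu_0=W^2/2$. Comparing the terms of order $\tau$ gives
\[
\int\la\bb,\nabla g_1\ra\d\mu_1-\int\la\bb,\nabla g_0\ra\d\mu_0+\varepsilon\int\big(\la\nabla g_1,\nabla\rho_1\ra-\la\nabla g_0,\nabla\rho_0\ra\big)\ge(K+\varepsilon k)W^2 .
\]
Letting $\varepsilon\to0$ proves \eqref{eq:mon}.
\end{proof}

\begin{proposition}\label{pr:B}
If $\bb$ is $K$-monotone, then $\nabla^s\bb\ge K$ in the sense of distributions.
\end{proposition}

\begin{proof}
Fix $f,h$ as in \eqref{eq:dist}. Let $L=\Lip f$, and let $\Omega$ be a ball containing the $1$-neighbourhood of $\supp h$. For small $t>0$ put $g=Q_tf$ and $a_t=(f-g)/t\in[0,L^2/2]$. Constants below do not depend on $t$.

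\underline{Step 1: the minimizers.}
Apply Lemma \ref{le:min} to $tf$ and the normalized restriction of $\mm$ to $\Omega$. With (T1), this gives a map $T:\Omega\to X$ such that, for a.e.\ $y$,
\[
g(y)=f(Ty)+c(y,Ty)/t,\qquad\d(y,Ty)=t|\nabla g|(y)\le2Lt .
\]
For every regular $\mu$ concentrated on $\Omega$, the measure $T_\sharp\mu$ is a minimizer for $tf$ and $\mu$, and $(-tf,tg)$ are potentials for $(T_\sharp\mu,\mu)$. Take for $\mu$ the normalized restriction of $\mm$ to $T^{-1}A$. Then \eqref{eq:ent} gives $\mm(T^{-1}A)\le\mm(A)\exp(t\operatorname{ess\,sup}_A\Delta f+Ct^2)$. Hence
\begin{equation}\label{eq:comp}
T_\sharp(\mm|_\Omega)\le e^{t\Delta f+Ct^2}\mm .
\end{equation}
By (T1), the geodesics from $Ty$ to $y$ have compression bounded uniformly in $t$. Thus $\|v-v\circ T\|_{L^2(\Omega)}\le Ct\|\nabla v\|_2$ for $v\in W^{1,2}$. By density, $v\circ T\to v$ in $L^2(\Omega)$ for $v\in L^2_\loc$.

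\underline{Step 2: a gradient bound for $a_t$.}
The $W_2$-contraction of the heat flow gives $P_rg(y)\le P_rf(x)+e^{-2kr}c(x,y)/t$ for all $x,y$. With $x=Ty$ this reads
\[
P_rg-g\le(P_rf-f)\circ T+Crt .
\]
Multiply by a Lipschitz $\zeta\ge0$ supported in $\Omega$, integrate, divide by $r$ and let $r\to0$. On the left we use that $\nabla P_r\zeta\to\nabla\zeta$ in $L^1$, which follows from convergence in $L^2$ and $|\nabla P_r\zeta|\le e^{-kr}P_r|\nabla\zeta|$. We get $-\int\la\nabla\zeta,\nabla g\ra\le\int\zeta(\Delta f\circ T+Ct)$. Since $\Delta f\in W^{1,2}$, it follows that
\[
t\int\la\nabla\zeta,\nabla a_t\ra\le\int\zeta(\Delta f\circ T-\Delta f+Ct)\le Ct\|\zeta\|_\infty .
\]
Choose $\zeta=\theta^2a_t$ with a Lipschitz cutoff $\theta$. This gives $\|\theta\nabla a_t\|_2\le C$. As $\Omega$ can be enlarged at will, $\nabla a_t$ is bounded in $L^2_\loc$. In particular $\nabla Q_tf\to\nabla f$ in $L^2_\loc$.

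Let $\mu$ be regular and concentrated on $\Omega$, and let $(\mu_s)$ be the geodesic from $T_\sharp\mu$ to $\mu$. By (T2),
\[
\int\frac{v-v\circ T}{t}\,\d\mu=\int_0^1\!\!\int\la\nabla v,\nabla Q_{st}f\ra\,\d\mu_s\,\d s .
\]
As $t\to0$, the densities of $\mu_s$ stay bounded and converge weakly$^*$ to that of $\mu$. So
\begin{equation}\label{eq:first}
(v-v\circ T)/t\rightharpoonup\la\nabla v,\nabla f\ra\quad\text{in }L^2(\Omega),\qquad v\in W^{1,2}.
\end{equation}
In particular $a_t=(f-f\circ T)/t-\frac12|\nabla g|^2\rightharpoonup w_f$. Hence $\nabla a_t\rightharpoonup\nabla w_f$ in $L^2$ on $\supp h$.

\underline{Step 3: conclusion.}
Let $\beta=\la\bb,\nabla f\ra$. Apply \eqref{eq:mon} to $(T_\sharp\mu,\mu)$ for arbitrary $\mu$. Since $\nabla g=\nabla f-t\nabla a_t$, we find
\[
\beta-\beta\circ T\ge t\big(\la\bb,\nabla a_t\ra+K|\nabla g|^2\big)\qquad\text{a.e.\ in }\Omega .
\]
Let $\Theta(r)=n\tanh(r/n)$ and $\xi=n-\Theta(\beta)\ge0$. Then $\xi\circ T-\xi=\vartheta_t(\beta-\beta\circ T)$, where $0\le\vartheta_t\le1$ and $\vartheta_t\to\Theta'(\beta)$ in measure on $\Omega$. By Step 2,
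\[
\liminf_{t\to0}\frac1t\int h(\xi\circ T-\xi)\ge\int h\,\Theta'(\beta)\big(\la\bb,\nabla w_f\ra+K|\nabla f|^2\big).
\]
On the other hand, \eqref{eq:comp} gives
\[
\int h(\xi\circ T-\xi)\le\int_\Omega(h-h\circ T)\,\xi\circ T+\int h\xi\,\big(e^{t\Delta f+Ct^2}-1\big).
\]
By \eqref{eq:first}, the right side divided by $t$ tends to $\int\xi\dv(h\nabla f)=-\int\Theta(\beta)\dv(h\nabla f)$. Letting $n\to\infty$ proves \eqref{eq:dist}.
\end{proof}

\subsection{Existence of the flow in finite dimension}

In this subsection $M$ is $\rcdn$ with $N<\infty$, and $\bb$ is $K$-monotone. Then $X$ is proper. For each $y$, a.e.\ $x$ is joined to $y$ by a unique geodesic $\gamma^{x,y}$. If $\mu$ is regular, the measures $(\gamma^{\cdot,y}_t)_\sharp\mu$, $t\le\frac23$, are regular, with bounds locally uniform in $y$ \cite{R,GRS}. The space-time Wasserstein estimate of \cite{EKS} gives
\begin{equation}\label{eq:lap}
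P_rc_z\le c_z+Cr(1+c_z),\qquad r\le1,\ z\in X .
\end{equation}

We first show that $\bb$ is monotone at almost every pair of points.

\begin{lemma}\label{le:pt}
For regular $\mu,\nu$,
\[
\iint\big(\la\bb,\nabla c_y\ra(x)+\la\bb,\nabla c_x\ra(y)\big)\,\d\mu(x)\d\nu(y)\ge2K\iint c\,\d\mu\,\d\nu .
\]
\end{lemma}

\begin{proof}
Let $p=\gamma^{x,y}_{1/2}$. For fixed $y$, the pair $(c_y/2,-c_y)$ consists of potentials for $\mu$ and $(\gamma^{\cdot,y}_{1/2})_\sharp\mu$. Apply \eqref{eq:mon} and integrate in $y$. Do the same with the roles of $x$ and $y$ exchanged, and add. This gives the claim, provided that
\[
I(\bb):=\iint\big(\la\bb,\nabla c_y\ra(p)+\la\bb,\nabla c_x\ra(p)\big)\,\d\mu\,\d\nu=0 .
\]
The functional $I$ is linear and continuous on $L^2_\loc(TM)$. So it suffices to treat fields $h\nabla f$, with $f$ Lipschitz and $h\ge0$ bounded and Borel. Let $J(t)=\iint h(p)f(\gamma_t^{x,y})\,\d\mu\,\d\nu$. For fixed $y$, apply (T2) to the measure $h(p)\mu$. This gives $J'(\frac12)=-2\iint h(p)\la\nabla f,\nabla c_y\ra(p)$. Fixing $x$ instead gives $J'(\frac12)=2\iint h(p)\la\nabla f,\nabla c_x\ra(p)$. Hence $I(h\nabla f)=0$.
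\end{proof}

\begin{lemma}\label{le:step}
For $\mu_0\in\Pt$ and $\tau>0$ there is a regular $\mu$ such that
\begin{equation}\label{eq:step}
\int\big(c_z+\tau\la\bb,\nabla c_z\ra\big)\,\d\mu\le\int c_z\,\d\mu_0+\tau^2(1+c_o(z))\qquad\text{for all }z\in X .
\end{equation}
\end{lemma}

\begin{proof}
For regular $\mu$ put
\[
G_\mu(z)=\frac{\int(c_z+\tau\la\bb,\nabla c_z\ra)\,\d\mu-\int c_z\,\d\mu_0}{1+c_o(z)} .
\]
The numerator is continuous by \eqref{eq:weak} and grows at most linearly. So the $G_\mu$ form a convex subset of $C_0(X)$. If the lemma fails, this subset misses the open convex set $\{G:\sup G<\tau^2\}$. The Hahn--Banach theorem then gives a probability measure $\sigma$ with $\int G_\mu\,\d\sigma\ge\tau^2$ for all $\mu$. Let $\lambda\in\Pt$ be the normalization of $\sigma/(1+c_o)$, and let $\Psi=\int c_z\,\d\lambda(z)$. For some $\delta>0$,
\begin{equation}\label{eq:sep}
\int\big(\Psi+\tau\la\bb,\nabla\Psi\ra\big)\,\d\mu\ge\inf\Psi+\delta\qquad\text{for all regular }\mu .
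\end{equation}

Fix a regular $\nu$. By \eqref{eq:lap} and Lemma \ref{le:min}, the functional $s\int\Psi\,\d\mu+\frac12W_2^2(\mu,\nu)$ has a regular minimizer $\mu^s$. As $s\to\infty$ we have $\int\Psi\,\d\mu^s\to\inf\Psi$, so $W=W_2(\mu^s,\nu)$ stays bounded. Using \eqref{eq:mon} with the potentials $(-s\Psi,Q_1(s\Psi))$, and (T1), we get
\[
s\int\la\bb,\nabla\Psi\ra\,\d\mu^s\le\|\bb\|_{L^2(\nu)}W-KW^2\le C .
\]
For large $s$ this contradicts \eqref{eq:sep}.
\end{proof}

\begin{proposition}\label{pr:C}
Exactly one integral solution starts from each point of $X$, and these solutions form a $K$-flow.
\end{proposition}

\begin{proof}
Fix $x\in X$ and a small $\tau$. Put $\mu_0=\delta_x$, and obtain $\mu_n$ from $\mu_{n-1}$ by Lemma \ref{le:step}. Write $D(\mu,\nu)=\iint c\,\d\mu\,\d\nu$ and $D_{n,m}=D(\mu_n,\mu_m)$. All estimates are on a bounded time interval. Integrating \eqref{eq:step} against a regular $\nu$ and using Lemma \ref{le:pt}, we get
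\begin{equation}\label{eq:disc}
\frac{D(\mu_n,\nu)-D(\mu_{n-1},\nu)}{\tau}+2KD(\mu_n,\nu)\le\iint\la\bb,\nabla c_y\ra\,\d\nu\,\d\mu_n(y)+C_\nu\tau .
\end{equation}
The double integral is at most $D(\mu_n,\nu)+\frac12\|\bb\|^2_{L^2(\nu)}$. Choosing $\nu$ supported in $B_\eta(x)$ gives $D(\mu_n,\nu)\le C\eta^2+C_\eta n\tau$. After enlarging the constants,
\[
D_{n,0}=D_{0,n}\le C\eta^2+C_\eta(n\tau)^2\qquad\text{for every }\eta\in(0,1].
\]
In particular the second moments of the $\mu_n$ are bounded.

For $n,m\ge1$, integrate the inequality \eqref{eq:step} for $\mu_n$ against $\mu_m$, and the one for $\mu_m$ against $\mu_n$. Adding them and using Lemma \ref{le:pt},
\[
2(1+K\tau)D_{n,m}\le D_{n-1,m}+D_{n,m-1}+C\tau^2 .
\]
If $C_\eta$ is large enough, induction on $n+m$ gives
\[
(1+K\tau)^{n+m}D_{n,m}\le C\eta^2+C_\eta\tau^2\big((n-m)^2+2(n+m)\big).
\]
Thus, as $\tau\to0$, the measures $\mu^\tau_t=\mu_{\lceil t/\tau\rceil}$ are uniformly close to Dirac masses and asymptotically equicontinuous in $t$. Since $X$ is proper, along a subsequence $\mu_t^\tau\to\delta_{x_t}$ in $W_2$, locally uniformly in $t$, for a continuous curve with $x_0=x$. The function $y\mapsto\int\la\bb,\nabla c_y\ra\d\nu$ is continuous with linear growth. So \eqref{eq:disc} passes to the limit, and $x_t$ is an integral solution.

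Let $y_s$ be any integral solution and put $e^\tau(t,s)=\int c_{y_s}\,\d\mu^\tau_t$. Use \eqref{eq:int} with $\nu=\mu_t^\tau$ and \eqref{eq:step} with $z=y_s$:
\[
\partial_se^\tau+2Ke^\tau\le\int\la\bb,\nabla c_{y_s}\ra\,\d\mu_t^\tau\le-\frac{e^\tau(t,s)-e^\tau(t-\tau,s)}{\tau}+C\tau .
\]
In the limit, $e(t,s)=c(x_t,y_s)$ satisfies $(\partial_t+\partial_s)e+2Ke\le0$ in distributions. Hence $\d(x_t,y_t)\le e^{-Kt}\d(x,y_0)$. This proves uniqueness and contraction. The semigroup law follows from uniqueness.
\end{proof}

\subsection{Existence of the gradient flow}

We return to a general $\rcd$ space. Let $u\in W^{1,2}_\loc$ be weakly $K$-convex. Under convexity assumptions along the geodesics of $X$, gradient flows are constructed in \cite{St,MS2}. Our $u$ is only an equivalence class, so we give a direct proof for the function
\[
\bar u(x)=\sup_{r>0}\ \operatorname*{ess\,inf}_{B_r(x)}u .
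\]
It is lower semicontinuous, and $\bar u\le u$ a.e. For each $x$ there are regular measures, with supports shrinking to $x$, along which $U\to\bar u(x)$. By (T2), for regular $\nu,\mu$ with potentials $(\varphi,\psi)$,
\begin{equation}\label{eq:tan}
U(\mu)\ge U(\nu)-\int\la\nabla u,\nabla\varphi\ra\,\d\nu+\frac K2W_2^2(\nu,\mu).
\end{equation}
When $\mu$ shrinks to $x$, we can choose $\varphi$ converging to $c_x$ as in \eqref{eq:weak}. Thus
\begin{equation}\label{eq:tan2}
\bar u(x)\ge U(\nu)-\int\la\nabla u,\nabla c_x\ra\,\d\nu+K\int c_x\,\d\nu .
\end{equation}
In particular $\bar u\ge-C(1+c_o)$.

\begin{lemma}\label{le:J}
We have $\bar u=u$ a.e. Let $\bar u(z_i)<\infty$ for $i=1,\dots,n$, let $\lambda$ be a probability vector, and put $\Psi=\sum\lambda_ic_{z_i}$. Then there are points $w_j$ with
\begin{equation}\label{eq:J}
\Psi(w_j)\to\inf\Psi,\qquad\limsup\bar u(w_j)\le\sum\lambda_i\bar u(z_i)-K\inf\Psi .
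\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be regular. Approximate it by empirical measures, and replace their atoms by regular measures. This gives regular $\mu_j\to\nu$ in $W_2$ with $U(\mu_j)\to\int\bar u\,\d\nu$. By \eqref{eq:tan} and (T1), $\int\bar u\,\d\nu\ge U(\nu)$. Hence $\bar u=u$ a.e.

We may assume that all $\lambda_i>0$. Given regular $\mu_i$, let $\nu$ be a minimizer in Lemma \ref{le:min} with $f=0$. As in \cite{AC}, we use multi-marginal Kantorovich duality \cite{Kel}. It gives Lipschitz functions $\psi_i$ on $\supp\mu_i$ such that
\[
\sum\lambda_i\psi_i(y_i)\le\inf_x\sum\lambda_ic(x,y_i),\qquad\sum\lambda_i\int\psi_i\,\d\mu_i\ge\mathcal F(\nu).
\]
Put $\varphi_i=\inf_{y\in\supp\mu_i}(c_y-\psi_i(y))$. Then $\sum\lambda_i\varphi_i\ge0$, while $\sum\lambda_i(\int\varphi_i\d\nu+\int\psi_i\d\mu_i)\le\mathcal F(\nu)$. So $(\varphi_i,\psi_i)$ are potentials for $(\nu,\mu_i)$, and $\sum\lambda_i\varphi_i=0$ $\nu$-a.e. Averaging \eqref{eq:tan} gives $U(\nu)+K\mathcal F(\nu)\le\sum\lambda_iU(\mu_i)$.

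Let $\mu_i$ shrink to $z_i$ with $U(\mu_i)\to\bar u(z_i)$. We obtain measures $\nu_j$ such that $\int\Psi\,\d\nu_j\to\inf\Psi$ and $\limsup\int\bar u\,\d\nu_j$ is at most the right side of \eqref{eq:J}. Choose $A_j\to\infty$ with $A_j\int(\Psi-\inf\Psi)\d\nu_j\to0$. Choose $w_j$ where $\bar u+A_j(\Psi-\inf\Psi)$ does not exceed its $\nu_j$-mean. Since $\bar u\ge-C(1+\Psi)$, these points satisfy \eqref{eq:J}.
\end{proof}

\begin{proposition}\label{pr:D}
The function $\bar u$ has an $\mathrm{EVI}_K$ gradient flow from every point. These curves form a $K$-flow generated by $-\nabla u$.
\end{proposition}

\begin{proof}
\underline{Step 1: the scheme.}
Call $s\ge0$ a \emph{slope bound} at $x$ if $\bar u\ge\bar u(x)-s\,\d(x,\cdot)+Kc_x$ on $X$. Let $\bar u(x)<\infty$ and let $\tau$ be small. Ekeland's principle gives $y$ with $\bar u(y)+c(x,y)/\tau\le\bar u(x)$ and
\[
\bar u(y)+c(x,y)/\tau\le\bar u(w)+c(x,w)/\tau+\tau\,\d(w,y)\qquad\text{for all }w .
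\]
Insert the points of \eqref{eq:J} for the pair $y,z$ with weights $1-\lambda,\lambda$. Their distances to $y$ and $z$ tend to $\lambda\d(y,z)$ and $(1-\lambda)\d(y,z)$. Put $D=\d(x,y)$ and let $\lambda\to0$. We find that $D/\tau+\tau$ is a slope bound at $y$. The choice $z=x$ gives
\begin{equation}\label{eq:drop}
\bar u(x)-\bar u(y)\ge(1/\tau+K/2)D^2-\tau D .
\end{equation}
Since $y\to x$ as $\tau\to0$, the points with a slope bound are dense in $X$.

Start from such a point $y_0$, with slope bound $s_0$, and iterate the construction. We get points $y_i$ with slope bounds $s_{i+1}=\d(y_i,y_{i+1})/\tau+\tau$. By \eqref{eq:drop}, $(1+K\tau)\d(y_i,y_{i+1})\le\tau(s_i+\tau)$. So on a bounded time interval,
\begin{equation}\label{eq:bd}
s_i\le C,\qquad\d(y_i,y_{i+1})\le C\tau,\qquad0\le\bar u(y_i)-\bar u(y_{i+1})\le C\tau .
\end{equation}

\underline{Step 2: a discrete EVI.}
We claim that, for all $z$ in a given bounded set with $\bar u(z)<\infty$,
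\begin{equation}\label{eq:devi}
c(y_{i+1},z)-c(y_i,z)\le\tau\big(\bar u(z)-\bar u(y_i)-Kc(y_i,z)\big)+\epsilon_i,\qquad\sum_i\epsilon_i\le C\sqrt\tau ,
\end{equation}
where $\epsilon_i\ge0$ does not depend on $z$. Write $x=y_i$, $y=y_{i+1}$, $s=s_i$, and $h=\tau/q$ with $q$ a large integer. There are finitely supported probability measures $\mu_0=\delta_x,\mu_1,\dots,\mu_q$ such that
\begin{equation}\label{eq:chain}
\int\big((1+hK)c_p+h\bar u\big)\,\d\mu_j\le\int c_p\,\d\mu_{j-1}+h\bar u(p)+h^2\qquad\text{for }p=x,y,z .
\end{equation}
Indeed, if no $\mu_j$ existed, separation in $\R^3$ would give weights $\lambda_p$ such that $\Psi=\sum\lambda_pc_p$ satisfies $(1+hK)\Psi+h\bar u\ge\inf\Psi+h\sum\lambda_p\bar u(p)+h^2$ on $X$. This contradicts \eqref{eq:J}.

Let $r_j=W_2(\mu_j,\delta_x)$. The slope bound gives $\int\bar u\,\d\mu_j\ge\bar u(x)-sr_j+Kr_j^2/2$. So \eqref{eq:chain} with $p=x$ yields
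\[
(1+2hK)r_j^2-2hsr_j\le r_{j-1}^2+2h^2 .
\]
For $C$ large and $h$ small, the sequence $h^{1/3}+jh(s+C\tau)$ satisfies the opposite inequality. By induction it bounds $r_j$, and so $r_j\le jhs+C\tau^2$ when $q$ is large. Summing \eqref{eq:chain} over $j$ now gives
\begin{equation}\label{eq:sum}
\int c_p\,\d\mu_q\le c(x,p)+\tau\big(\bar u(p)-\bar u(x)-Kc(x,p)\big)+\tfrac12\tau^2s^2+C\tau^2\big(\d(x,p)+\tau\big).
\end{equation}
For $p=y$, \eqref{eq:drop} and \eqref{eq:bd} turn this into
\[
W_2^2(\mu_q,\delta_y)\le e_i^2:=\tau^2(s_i^2-s_{i+1}^2)+C\tau^3 .
\]
The sum telescopes, so $\sum e_i^2\le C\tau^2$ and $\sum e_i\le C\sqrt\tau$. Finally $\d(y,z)\le W_2(\mu_q,\delta_z)+e_i$. Hence \eqref{eq:sum} with $p=z$ proves \eqref{eq:devi}, with $\epsilon_i=C(e_i+\tau^2)$.

\underline{Step 3: convergence.}
Let $(y'_j)$ be the scheme from $y_0$ with step $\tau/l$, where $l\in\mathbb N$, and put $A_i=c(y_i,y'_{il})$. Use \eqref{eq:devi} for $(y_i)$ with $z=y'_{(i+1)l}$. Add the inequalities for $(y_j')$, $il\le j<(i+1)l$, with $z=y_i$. By \eqref{eq:bd},
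\[
A_{i+1}\le(1-2K\tau)A_i+C\tau^2+\epsilon_i+\sum_{il\le j<(i+1)l}\epsilon_j' .
\]
So $A_i\le C\sqrt\tau$, and the schemes with dyadic steps converge locally uniformly to a locally Lipschitz curve. By \eqref{eq:devi} and Fatou's lemma, this curve satisfies \eqref{eq:evi} for $E=\bar u$. The initial points $y_0$ are dense, so the $\mathrm{EVI}_K$ gradient flow exists from every point and is a $K$-flow.

Integrating \eqref{eq:evi} in $z$ against a regular $\nu$ and using \eqref{eq:tan2} gives \eqref{eq:int} for $\bb=\nabla u$. By Lemma \ref{le:gen}, the flow is generated by $-\nabla u$.
\end{proof}

\subsection{Equivalent characterizations}

\begin{proof}[Proof of Theorem \ref{th:vec}]
\underline{$1)\Leftrightarrow2)$}: Propositions \ref{pr:A} and \ref{pr:B}.

\underline{$3)\Rightarrow2)$}: Take potentials as in (T3), so that $\varphi(x)+\psi(y)\le c(x,y)$ on all of $X\times X$. Then
\[
\int\varphi\circ F_t\,\d\mu_0+\int\psi\circ F_t\,\d\mu_1\le\tfrac12e^{-2Kt}W_2^2(\mu_0,\mu_1),
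\]
with equality at $t=0$. Differentiating by \eqref{eq:gen} gives \eqref{eq:mon}.

For $N<\infty$, the implication $2)\Rightarrow3)$ and uniqueness follow from Proposition \ref{pr:C} and Lemma \ref{le:gen}. The last assertion is part of Lemma \ref{le:gen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fun}]
\underline{$1)\Leftrightarrow3)$ and $4)\Rightarrow3)$}: Theorem \ref{th:vec}.

\underline{$3)\Rightarrow2)$}: Along a geodesic with regular endpoints, $\Phi(s)=U(\mu_s)$ is $C^1$ by (T2). For $s<t$, the left side of \eqref{eq:mon} for $(\mu_s,\mu_t)$ equals $(t-s)(\Phi'(t)-\Phi'(s))$. So $\Phi'(t)-\Phi'(s)\ge K(t-s)W_2^2(\mu_0,\mu_1)$.

\underline{$2)\Rightarrow4)$ and $2)\Rightarrow5)$}: Lemma \ref{le:J} and Proposition \ref{pr:D}.

\underline{$5)\Rightarrow6)$}: This is the theorem of Daneri and Savar\'e recalled after \eqref{eq:evi}.

\underline{$6)\Rightarrow2)$}: Integrate the convexity inequality against the measure on geodesics given by (T1).
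\end{proof}

\begin{remark}
The contraction in the definition of a $K$-flow is equivalent to
\[
W_2\big((F_t)_\sharp\mu,(F_t)_\sharp\nu\big)\le e^{-Kt}W_2(\mu,\nu)\qquad\text{for all }\mu,\nu\in\Pt .
\]
Since $X$ is a length space, it is also equivalent to $\lip(f\circ F_t)\le e^{-Kt}(\lip f)\circ F_t$ for all Lipschitz $f$. These are the forms that the two further characterizations in \cite[Theorem 1.2]{Han} take when the flow need not have bounded compression.
\end{remark}

\section{Applications}\label{sec:app}

\underline{Example 1: convexity along every geodesic}

\medskip

If $u$ is continuous then $\bar u=u$. Theorem \ref{th:fun} and Proposition \ref{pr:D} therefore give the converse discussed in \cite[Remark 2.4]{BG}. For constant bounds, this extends \cite[Theorem 1.1]{OAI} to infinite dimension and to functions which are neither bounded nor Lipschitz.

\begin{corollary}
A continuous function $u\in W^{1,2}_\loc$ on an $\rcd$ space is $K$-convex along every geodesic if and only if $\Hess u\ge K$ in the sense of distributions.
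\end{corollary}

\bigskip

\noindent\underline{Example 2: non-uniqueness in infinite dimension}

\begin{proposition}
There are an $\mathrm{RCD}(1,\infty)$ space and a function $u\in W^{1,2}$ such that $-\nabla u$ generates two different $0$-flows.
\end{proposition}

\begin{proof}
Let $X=L^2(0,1)$, with an orthonormal basis $(e_n)\subset C_c^\infty(0,1)$. Choose $\sigma_n\in(0,1]$ with $\sum\sigma_n\|e_n\|_{H^2}<\infty$. Let $\mm$ be the law of $\sum\sigma_n\xi_ne_n$, where the $\xi_n$ are independent standard Gaussians. It has full support and covariance at most the identity, so the space is $\mathrm{RCD}(1,\infty)$ \cite{ASZ,AGS2}.

The measure $\mm$ is concentrated on $H^2_0(0,1)$, and the partial sums of the series converge in $L^4$ with values in $H^2_0$. Approximating by finite dimensional projections, we see that
\[
u(x)=\frac12\int_0^1|x'|^2
\]
belongs to $W^{1,2}(X)$, with $\nabla u(x)=-x''$.

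The Dirichlet and Neumann heat semigroups of the interval are distinct $0$-flows on $X$. Every $z\in H_0^2$ lies in the domain of both generators. So an orbit $x_t$ of either semigroup satisfies
\[
\frac{\d}{\d t}\frac12\|x_t-z\|^2=\la x_t'',x_t-z\ra\le\la z'',x_t-z\ra=\la\nabla u,\nabla c_{x_t}\ra(z).
\]
Thus the orbits are integral solutions. By Lemma \ref{le:gen}, both flows are generated by $-\nabla u$.
\end{proof}

\begin{remark}
The Dirichlet and Neumann energies are two different lower semicontinuous convex representatives of this $u$. So the representative in 5) and 6) of Theorem \ref{th:fun} is not unique in general. The one constructed above, $\bar u$, is the largest.
\end{remark}

\end{document}
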